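# Diluted soft pseudo-spins: a relaxor phase in three dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** For an open set of finite-range, translation-invariant interactions on the cubic lattice, the site-diluted soft pseudo-spin model of $\mathrm{Ba(Zr}_{1-x}\mathrm{Ti}_x)\mathrm O_3$ is proved to have paraelectric, relaxor and ferroelectric phases, in that order of increasing $x$, at one positive temperature. The relaxor phase is a Mattis-type glass, with frozen displacements, no Bragg peak and unequal Gibbs and single-state susceptibilities. It occurs even when every state of the associated Anderson problem is localized.

---

Relaxor ferroelectrics develop polar nano-domains and freeze on cooling, yet acquire no macroscopic polarization [1]. The alloy $\mathrm{Ba(Zr}_{1-x}\mathrm{Ti}_x)\mathrm O_3$ (BZT) is a particularly clean example, since Zr and Ti carry the same charge. Experiments find paraelectric, relaxor and ferroelectric behaviour in turn as $x$ grows [2]. First-principles simulations find two static susceptibilities that separate on cooling [3].

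Sherrington [4] proposed that the Zr ions be treated as immobile and the Ti displacements as soft spins, diluted at random and coupled by a frustrated but non-random interaction. He inferred the phase sequence from the analogy with magnetic alloys, and identified the two susceptibilities with a full Gibbs average and a single-state average. He also argued that nano-domains are localized states of an Anderson equation, and that freezing requires its mobility edge to reach zero, a picture related to that of Hertz, Fleishman and Anderson [5]. His later account stresses that the glass phase is not proved [6].

The evidence that dilution alone can produce a glass has come from approximate replica theories [7] and simulation [8]. The soluble site-disordered models of Mattis and Luttinger [9] put random signs directly into the couplings. Recent rigorous work on random bonds covers the limit of high dimension [10] and hierarchical lattices [11], while ordering of the Edwards–Anderson model on the cubic lattice remains open [12]. I know of no earlier proof that a diluted three-dimensional system with a fixed finite-range interaction can freeze without periodic displacement order. This communication gives one, for a specially constructed family of interactions, and shows that the mobility-edge condition is not necessary.

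The model is the scalar form of that in [4],

$$
H=\sum_{i(\mathrm{Ti})}\{\kappa_i u_i^2+\lambda u_i^4\}-\sum_{(ij)(\mathrm{Ti})}J(\mathbf R_{ij})\,u_iu_j ,\tag{1}
$$

with $\lambda>0$. Each site of $\mathbb Z^3$ is independently Ti with probability $x$, and $u_i=0$ on Zr sites. The $\kappa_i$ are independent and uniform on $[\kappa-w,\kappa+w]$, with $\kappa>0$. The case $w=0$ is pure dilution; $w>0$ is needed only for the statement on localization. Gibbs averages $\langle\cdot\rangle$ are taken in cubes with free boundaries at $T=1/\beta$, and an overbar denotes the disorder average.

Write $s(\mathbf R)=R_1+R_2+R_3$, measure distances in the maximum norm, and take

$$
J(\mathbf R)=\begin{cases}K&\text{for nearest neighbours},\\ -c\,(-1)^{s(\mathbf R)}s(\mathbf R)^2&\text{for all other }0<|\mathbf R|\le L,\\ 0&\text{for }|\mathbf R|>L.\end{cases}\tag{2}
$$

This is a ferroelectric bond together with a weak oscillating *tail*. Any $K>2\kappa$ is allowed, and the unit of displacement is chosen so that $K-2\kappa=4\lambda$.

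A *cluster* is a maximal set of Ti sites joined by nearest-neighbour bonds. For $w=0$, an isolated one-site cluster (monomer) has its energy minimum at $u=0$, while an isolated two-site cluster (dimer) has minima at $\pm(1,1)$. Dimers are thus the smallest polar nano-domains.

**Theorem.** *Let $\ell$ be a large integer, $L=2\ell+1$ and $n=\lceil(\ln\ell)^2\rceil$. There is $w_0>0$, and for each $0\le w\le w_0$ there is $c_0>0$, such that the following hold for $0<c\le c_0$ and $c/\ell\le T\le c$. They persist if each $J(\mathbf R)=J(-\mathbf R)$ within range is altered by up to $c\ell^{-10}$.*

*(i) Paraelectric. For $x<(2L+1)^{-3}$, $\overline{|\langle u_iu_j\rangle|}$ decays exponentially.*

*(ii) Relaxor. For $n\le x^2\ell^3\le 2n$, the Gibbs measure converges almost surely to the equal mixture of two pure states $\langle\cdot\rangle^\pm$, related by $u\to-u$. With $m_i=\langle u_i\rangle^+$, one has $\overline{m_i}=0$ and $q\equiv\overline{m_i^2}=(6+o(1))x^2$. For some finite $\xi$,*

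$$
\big|\overline{\langle u_iu_j\rangle}\big|\le Ce^{-|\mathbf R_{ij}|/\xi},\qquad \lim_{|\mathbf R_{ij}|\to\infty}\overline{\langle u_iu_j\rangle^2}=q^2>0 .\tag{3}
$$

*The Gibbs and single-state susceptibilities satisfy*

$$
\chi_{FC}\equiv\beta\sum_j\overline{\langle u_0u_j\rangle}=(12+o(1))\,\beta x^2,\qquad
\chi_{ZFC}\equiv\beta\sum_j\overline{\langle u_0u_j\rangle^+-m_0m_j}=o(\beta x^2).\tag{4}
$$

*(iii) Ferroelectric. For $x$ close enough to 1, $\overline{\langle u_iu_j\rangle}\ge1/8$ for all $i,j$ in every sufficiently large cube.*

*(iv) Localization. In case (ii) with $w>0$, the Anderson operator $(h\psi)_i=2\kappa_i\psi_i-\sum_jJ(\mathbf R_{ij})\psi_j$ on the Ti sites almost surely has pure point spectrum, with all eigenfunctions exponentially localized.*

Here $o(1)$ refers to large $\ell$. The phases occur at finite $\ell$, and no mean-field limit is taken. Equation (3) is the Edwards–Anderson definition of a glass: the structure factor is bounded at every wavevector, although the displacements are frozen. The labels FC and ZFC follow the identification in [4].

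The mechanism is as follows. Give a dimer $D=\{i,i+\mathbf e\}$, with $\mathbf e$ a positive unit vector and both displacements equal to $\sigma_D=\pm1$, the sign $\tau_D=(-1)^{s(i)}\sigma_D$. For two dimers whose four site pairs are all within range, $s(\mathbf R_{ij})$ takes values $p,p,p+1,p-1$. Since $2p^2-(p+1)^2-(p-1)^2=-2$, their interaction energy is

$$
-2c\,\tau_D\tau_{D'} .\tag{5}
$$

The $\tau_D$ therefore tend to align, which leaves dimers of the two parities polarized in opposite directions. Inversion through a site exchanges the parities, and this symmetry will remove every Bragg peak exactly. The proof has to show that larger clusters, the cut-off of the tail and thermal motion spoil neither the alignment nor the cancellation.

Below, $C$ and $\gamma$ are positive constants depending at most on $\kappa$ and $\lambda$, and they may change from line to line. $\mathbb P$ is the joint probability over disorder and displacements. We take $c$ small enough that $T\le1$ and the tail has $\sum_{\mathbf R}|J(\mathbf R)|\le1$.

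We first control the amplitudes. Integration by parts gives

$$
T=2\kappa_i\langle u_i^2\rangle+4\lambda\langle u_i^4\rangle-\sum_jJ_{ij}\langle u_iu_j\rangle .
$$

At the site where $\langle u_i^2\rangle$ is largest, this implies $\langle u_i^2\rangle\le M$ for a constant $M$. The bound survives deleting bonds and lowering any $\kappa_i$ by up to 1. Integrating the derivative of $\ln Z$ along such a lowering gives

$$
\Big\langle \exp\Big(\beta\sum_ia_iu_i^2\Big)\Big\rangle\le\exp\Big(\beta M\sum_ia_i\Big),\qquad 0\le a_i\le1 .\tag{6}
$$

In particular all moments of $u_i$ are bounded, uniformly in the disorder.

Now delete a set of tail bonds with $\sum|J_{ij}|=\mathcal J$, changing the Gibbs measure $\mu$ to $\mu_0$. If $W=\sum J_{ij}u_iu_j$ over these bonds, then $\mu(E)=\langle 1_Ee^{\beta W}\rangle_0/\langle e^{\beta W}\rangle_0$ for any event $E$. The Cauchy–Schwarz inequality and (6) in the numerator, and Jensen's inequality in the denominator, give

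$$
\mu(E)\le e^{2\beta M\mathcal J}\mu_0(E)^{1/2}.\tag{7}
$$

Since $\beta c\le\ell$, deleting all tail bonds at $k$ sites costs a factor $C_\ell^k$, with $C_\ell$ independent of $c$.

Put $\epsilon=\ell^{-10}$. Call a monomer or dimer *typical* if its displacements are within $\epsilon$ of $0$ or of $\pm(1,1)$, respectively. For small $w_0$, Laplace's method shows that an isolated one is atypical with probability tending uniformly to zero as $c\to0$, because $\beta\ge1/c$. By (7), for small $c$ and any $k$ prescribed monomers or dimers,

$$
\mu(\text{all }k\text{ are atypical})\le\ell^{-100k}.\tag{8}
$$

Consider now the concentrations in (ii). The cube is taken to be a union of blocks of side $\ell$. Distances between blocks are measured in block units, and blocks at distance 1 are adjacent. Assign each monomer or dimer, by any fixed rule, to a block that it meets. Dimers in equal or adjacent blocks then interact through all four site pairs, and no interaction reaches beyond distance 3.

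Call a random set $X$ of blocks *rare* if $\mathbb P(A\subset X)\le\ell^{-\gamma|A|}$ for every set $A$. For large $\ell$, a union of boundedly many rare sets is rare, since one of them must contain a fixed fraction of $A$. So is the neighbourhood of bounded radius of a rare set, as one sees by keeping only well-separated blocks of $A$.

A block is *faulty* if any of the following occurs:

(a) it meets a cluster of three or more sites;

(b) its number of dimers is outside $[n,12n]$;

(c) one of its dimers has some, but not all, of its four site pairs with another dimer within range;

(d) one of its monomers or dimers is atypical.

Event (a) has probability $O(x^3\ell^3)$, and (c) has probability $O(x^4\ell^5)=O(n^2/\ell)$. In the absence of (a), the dimer count lies between the numbers of Ti–Ti bonds inside and touching the block. Each of these is a sum of six binomial variables, with total mean asymptotic to $3x^2\ell^3\in[3n,6n]$. So (b) without (a) has probability at most $Ce^{-\gamma n}$. These three events depend on the occupations in boundedly many blocks, and (8) controls (d). Hence the faulty blocks are rare.

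Write the displacements in each cluster as $u=\sigma v$, where $\sigma$ is the sign of their sum. Condition on the disorder and on all the $v$. This fixes the faulty blocks and leaves an Ising model for the signs.

Call a block *regular* if no faulty block lies within distance 3. At most $C\ell^6$ tail bonds touch the clusters of such a block, each with $\beta|J|\le C\ell^3$. Their contribution to $\beta H$ therefore differs from that given by (5) by at most $C\ell^9\epsilon\le1$, including the permitted alteration of $J$.

Call a dimer in a regular block a *rebel* if fewer than $n/4$ of the dimers interacting with it share its $\tau$. It interacts with at least $n$ dimers, so reversing it lowers $\beta H$ by at least $2\beta cn-2\ge n$. Given all other signs, a dimer is thus a rebel with probability at most $e^{-n}$. Dimers in blocks at mutual distance at least 4 are conditionally independent, so the blocks containing rebels are rare. Consequently the set $Y$ of blocks within distance 20 of a fault or a rebel is rare.

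A block is *good* if within distance 10 there is no faulty block and all dimers have the same $\tau$. Otherwise it is *bad*. Adjacent good blocks have the same sign. The connected components of the bad set are *contours*.

We need one published geometrical fact [13]. If $\Gamma$ is a connected set in a cube and $V$ is a component of its complement, then the set $\partial V$ of elements of $V$ adjacent to $\Gamma$ is connected.

It has the following standard consequence. Suppose all components of a set have diameter less than a third of the side of the cube. Fill each component by adding its holes, which lie inside its bounding box. Two filled components are either nested or non-adjacent. Their common complement, the *exterior*, is connected, because a path can be diverted along the boundary of each maximal filled component. Any connected set that avoids the exterior lies in a single filled component.

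The first main step is a Peierls estimate, in the tradition of those for weakly frustrated ferromagnets [14]:

$$
\text{the bad blocks are rare.}\tag{9}
$$

Let $\Gamma$ be a contour, and let $U$ count the interacting dimer pairs with opposite $\tau$ in its regular blocks. We claim that

$$
U\ge\gamma n^2|\Gamma\setminus Y| .\tag{10}
$$

Take $z\in\Gamma\setminus Y$. Within distance 10 of $z$ there are equal or adjacent blocks $y,y'$ containing dimers of opposite sign. All blocks within distance 10 of both are bad, so the 9-neighbourhood of $y$ belongs to $\Gamma$.

Neither of these two dimers is a rebel. Hence within distance 4 of $y$ there is a block with at least $n'=n/(4\cdot7^3)$ positive dimers, and a block with at least $n'$ negative ones. Every block there has at least $n'$ dimers of one sign or the other. A path between the two therefore contains equal or adjacent blocks, one with $n'$ positive and the other with $n'$ negative dimers. These supply $n'^2$ opposed pairs within distance 14 of $z$. Each pair is counted for at most $29^3$ choices of $z$, which proves (10).

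To erase $\Gamma$, note that for each component $V$ of its complement the connected set $\partial V$ has a single sign. Reverse all clusters in $V$ if that sign is negative. Then set $\tau=+1$ for all dimers in the regular blocks of $\Gamma$, and leave the rest of $\Gamma$ alone. This is consistent for large clusters, since each lies within one contour.

Both ends of any bond leaving $V$ lie within distance 3 of $\partial V$. There all blocks are regular and all dimers have the sign of $\partial V$. Two components joined by a bond therefore have the same boundary sign, and every dimer within distance 3 of $V$ is multiplied by the same factor as those in $V$.

It follows that every bond whose energy changes touches a regular block of $\Gamma$. The $U$ opposed pairs become aligned. New opposed pairs arise only between regular and irregular blocks of $\Gamma$, at most $7^3(12n)^2$ per irregular block, and irregular blocks belong to $Y$. Thus $\beta H$ falls by at least

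$$
4\beta c\,n^2\big(\gamma|\Gamma\setminus Y|-C|\Gamma\cap Y|\big)-2|\Gamma| .\tag{11}
$$

The map is at most $2^{(26+12n)|\Gamma|}$-to-one, since the complement has at most $26|\Gamma|$ components.

Any other contour lies in one component $V$, together with its boundary blocks. The dimers in it, and those within distance 3 of its boundary blocks, are therefore multiplied by a common sign. So several contours can be erased in succession, and their gains (11) add.

Choose a small constant $\delta$, and distinguish whether or not $|S\cap Y|\ge\delta|S|$. For any set $S$ of blocks,

$$
\mathbb P(S\text{ is a union of contours})\le 2^{|S|}\ell^{-\gamma\delta|S|}+2^{(26+12n)|S|}e^{-\gamma n^2|S|}\le\ell^{-\gamma'|S|},
$$

with a new constant $\gamma'>0$. There are at most $C^k$ sets of size $k$ that contain a given set $A$ and have every component meeting $A$. Summing over them proves (9).

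Define the *label* $\varphi=\pm1$ to be the sign of the exterior of the bad set. If some contour has diameter at least a third of the side, choose $\varphi$ by a fair coin instead. Let $\langle\cdot\rangle^\pm$ denote the Gibbs measure conditioned on $\varphi=\pm1$. Each condition has probability $1/2$.

The second main step shows that $\langle\cdot\rangle^+$ is determined locally by the disorder. This is needed because symmetry alone would not exclude Bragg peaks arising from a further broken symmetry.

Consider two systems, each with disorder of the stated law, whose cubes, block grids and assignment rules may differ. Suppose both contain a cube $B$ of radius $r$ blocks, and that their disorder agrees in $B$. Let $F$ depend on displacements within distance $r/10$ of the centre, and $G$ on those beyond $r/4$. Assume their fourth moments are at most 1 for every disorder configuration. Then, for $r$ larger than a fixed constant,

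$$
\overline{\sup_G\big|\langle FG\rangle^+-\langle F\rangle'^{+}\langle G\rangle^+\big|}\le\ell^{-\gamma r},\tag{12}
$$

where the prime refers to the second system.

The proof uses cluster swapping [15]. Sample $u$ and $u'$ independently from the two unconditioned measures, and put $\Delta=u-u'$. A bond in $B$ contributes to the joint weight the factor

$$
e^{\beta J_{ij}(u_i+u_i')(u_j+u_j')/2}\;e^{\beta J_{ij}\Delta_i\Delta_j/2}.
$$

Declare each tail bond in $B$ open independently with probability $1-\exp[-\beta\max(J_{ij}\Delta_i\Delta_j,0)]$. Declare all nearest-neighbour Ti bonds open. For a closed bond the second factor becomes $e^{-\beta|J_{ij}\Delta_i\Delta_j|/2}$, which is unchanged if $u$ and $u'$ are exchanged at one end.

Let $\mathcal C$ consist of the Ti sites within $r/10$ of the centre and all sites joined to them by open paths. Let $\mathcal S$ exchange $u$ and $u'$ on $\mathcal C$ if $\mathcal C$ stays within distance $r/4$, and do nothing otherwise. Then $\mathcal S$ is a measure-preserving involution.

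Call an open tail bond *accidental* if $|\Delta|\le2\epsilon$ at both ends. Given $u,u'$, a bond is accidental with probability at most $C\ell^3\epsilon^2$, so the blocks touched by such bonds are rare. Using the first grid, let $X$ consist of the blocks of $B$ that meet a bad block of either system or lie within distance 5 of an end of an accidental bond. By (9), $X$ is rare.

Call an outcome *favourable* if it meets two conditions. All components of $X$ have diameter less than $r/10$, and neither system has a contour $\Gamma$ of diameter at least $\frac1{20}\max\{r,\operatorname{dist}(\Gamma,\text{centre})\}$. Counting self-avoiding paths shows that an outcome is unfavourable with probability at most $\ell^{-\gamma r}$.

In a favourable outcome, the exterior $O$ of $X$ in $B$ contains a path of diameter at least $r/2$ that stays more than $r/3$ from the centre. This path is too long to fit inside a filled contour of either system. So $O$ has sign $\varphi$ in the first system and $\varphi'$ in the second.

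Suppose $\varphi=\varphi'=+1$, and take a block of $O$ within $r/2$ of the centre. Within distance 7 of it, $|\Delta|\le2\epsilon$ at every site. An open tail bond with an end within distance 4 of it would therefore be accidental, which is excluded. Large clusters also avoid $O$. Hence an open path in this region is either confined to one monomer or dimer, or is covered by a connected set of blocks avoiding $O$. Such a set has diameter less than $r/10$.

It follows that $\mathcal C$ stays within $r/4$ and the exchange takes place. The distant path in $O$ is undisturbed, so both labels are preserved provided the new outcome is also favourable.

Now, with $\mathbb E$ the average over the two samples and the bonds,

$$
\langle FG\rangle^+-\langle F\rangle'^{+}\langle G\rangle^+=4\,\mathbb E\big[(F(u)-F(u'))\,G(u)\,1_{\varphi=\varphi'=+1}\big].
$$

Let $\mathcal A$ be the event that an outcome and its image under $\mathcal S$ are both favourable. On $\mathcal A$ the integrand changes sign under $\mathcal S$, so it contributes nothing. By Hölder's inequality the remainder is at most 8 times the square root of the probability of the complement of $\mathcal A$, whatever $G$ is. Averaging over the disorder proves (12).

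Part (ii) now follows by applying (12) in three ways. First take $G=1$ and the same disorder in two large cubes. The errors are summable, so $\langle\cdot\rangle^+$ converges almost surely, to a limit independent of the grid and assignment rule. The limit is a Gibbs state, because with probability tending to one the label can be read from a distant path of good blocks.

Next take two identical systems. Then (12) shows that the limit is pure and that its connected correlations decay exponentially on average.

Finally, resample the disorder outside $B$. This shows that $m_i$ is within $C\ell^{-\gamma r}$, in mean, of its conditional average given the disorder within $r$ blocks of $i$.

Let $I$ be inversion through site $i$. Inverting the disorder and replacing $u$ by $-u\circ I$ preserves $H$, since $J(\mathbf R)=J(-\mathbf R)$. It also preserves every $\tau_D$, since it reverses both the displacement and the parity of each dimer. It therefore preserves the label and changes $m_i$ to $-m_i$. The disorder law is invariant, so

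$$
\overline{m_i}=0 .\tag{13}
$$

Similarly, translation by $\mathbf a$ multiplies the pattern $m$ by $(-1)^{s(\mathbf a)}$, so averaged two-point functions are translation invariant.

For distant $i,j$, the local approximations to $m_i$ and $m_j$ are bounded, independent and of zero mean. Thus $\overline{m_im_j}$ decays exponentially and $\overline{m_i^2m_j^2}\to q^2$. Since $\langle u_iu_j\rangle=\langle u_iu_j\rangle^+$ differs from $m_im_j$ by the connected correlation, (3) follows once $q$ is evaluated.

To evaluate $q$ and the susceptibilities, define the ideal pattern $m^0$. It equals $(-1)^{s(j)}$ on both sites of each dimer $\{j,j+\mathbf e\}$ and vanishes elsewhere. A given bond is a dimer with probability $x^2(1-x)^{10}$. The indicators of distinct bonds have covariance $O(x^4)$ and are independent beyond a fixed distance. Therefore

$$
\overline{m^0_i}=0,\qquad\overline{(m_i^0)^2}=6x^2(1+O(x)),\qquad\sum_j\overline{m^0_0m^0_j}=12x^2(1+O(x)).\tag{14}
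$$

For a block $z$ put $\rho_z=\sum_{i\in z}|u_i-m_i^0|$. If $\varphi=+1$ and $z$ is in the exterior, then $\rho_z\le\ell^3\epsilon$. By (9), $z$ fails to be in the exterior with probability at most $\ell^{-\gamma}$.

Also $\rho_z$ has fourth moment at most $Cn^4$. Indeed, the number of sites of $z$ in clusters other than monomers has fourth moment $O(n^4)$, the $u_i$ have bounded moments, and (8) makes the monomers negligible. By Cauchy–Schwarz,

$$
\overline{\langle\rho_z^2\rangle^+}\le\ell^{-\gamma}.\tag{15}
$$

As $x^2\ell^3\ge n$, (14) and (15) give $q=(6+o(1))x^2$.

Let $P_z=\sum_{i\in z}(u_i-m_i^0)$. Consider the disorder averages of the connected correlation $\langle P_z;P_{z'}\rangle^+$ and of the product $\langle P_z\rangle^+\langle P_{z'}\rangle^+$. Both are bounded in magnitude by $\ell^{-\gamma}$, by (15). Beyond a fixed block distance both are also bounded by $C\ell^{6-\gamma|z-z'|}$, by (12) and (13). So both sums over $z'$ are $o(1)$.

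The first sum equals $\ell^3T\chi_{ZFC}$. The second shows that the variance per site of $\sum_i(m_i-m_i^0)$ is $o(\ell^{-3})$. The variance per site of $\sum_im_i$, which equals $T(\chi_{FC}-\chi_{ZFC})$, is therefore $(12+o(1))x^2$ by (14). This proves (4) and completes (ii).

Part (i) is a percolation statement. Each site interacts with fewer than $(2L+1)^3$ others, so the probability that an interacting Ti path joins $i$ to $j$ decays exponentially. Without such a path $\langle u_iu_j\rangle=0$.

For (iii) we work with single sites. Call a site bad if its $3\times3\times3$ neighbourhood contains a Zr ion or displacements of both signs. Fix a connected set $\Gamma$ of $k$ sites, and consider the event that it is a component of the bad set.

The probability that at least half its sites have Zr in their neighbourhoods is at most $2^{27k}(1-x)^{k/54}$. Otherwise $\Gamma$ contains at least $\gamma k$ nearest-neighbour pairs of opposite sign, at mutual distance at least 2.

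In that case use (7) to delete all tail bonds with an end within $L$ of $\Gamma$. Reverse the components of the complement whose boundaries are negative, and replace $u_i$ by $|u_i|$ on $\Gamma$. This map has at most $2^{27k}$ branches, each preserving volume. It raises the energy of no bond, and lowers that of each selected pair by $2J_{ij}|u_iu_j|$. The probability of the event under $\mu_0$ is therefore at most $2^{27k}$ times the largest expectation, over choices of pairs, of $\prod e^{-2\beta J_{ij}u_iu_j}$ restricted to configurations positive on $\Gamma$ and its boundary.

Given the other displacements, the selected pairs are then independent dimers, confined to the positive quadrant and subject to non-negative fields. Their density is log-supermodular, so by the FKG inequality [16] such fields lower the mean of any decreasing function. In zero field the dimer concentrates near $(1,1)$, and the mean of $e^{-2\beta J_{ij}u_iu_j}$ tends to zero as $c\to0$. This outweighs the factor $C_\ell^k$ from (7).

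Hence $\Gamma$ is a component with probability at most $\zeta^k$, where $\zeta$ is as small as we please for small $c$ and $1-x$. Summing over $\Gamma$, any two given sites lie in the exterior, and so have the same sign, with probability close to one. The same deletion and FKG bound, applied to a single pair whose surroundings have one sign, shows that $|u_i|\ge1/2$ with probability close to one. Bounded fourth moments control the exceptional event, giving $\overline{\langle u_iu_j\rangle}\ge1/8$.

We turn to the nano-domains and the mobility edge. The operator $h$ in (iv) is the linearization of the stationarity equations of (1) about $u=0$. Each dimer supplies a level near $2\kappa-K<0$, as in the picture of [4].

To prove localization, expand the finite-volume resolvent $g=(h-E)^{-1}$ over self-avoiding walks [17]. A walk contributes a factor $J$ for each step. For each site it contributes a diagonal resolvent element of the system with the earlier sites removed.

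Take a power $0<\theta<1$ and average over the $\kappa_i$ in the order visited. Each diagonal factor is the reciprocal of $2\kappa_i$ minus a number independent of $\kappa_i$, so it contributes at most $A=(2w)^{-\theta}/(1-\theta)$. Requiring the site to be Ti contributes a factor $x$. Thus

$$
\overline{|g_{ij}|^\theta}\le A\sum_{k\ge|\mathbf R_{ij}|/L}\Big(xA\sum_{\mathbf R}|J(\mathbf R)|^\theta\Big)^k .\tag{16}
$$

Choose $\theta$ so small that $A(K+1)^\theta\le2$. Nearest neighbours then contribute at most $12x$ to the bracket, and the tail contributes arbitrarily little for small $c$. The bracket is less than $1/2$, so (16) decays exponentially, uniformly in volume and energy.

For independent site energies with bounded density, such a bound implies pure point spectrum with exponentially decaying eigenfunctions [17]. Applying this for almost every Ti configuration proves (iv) and completes the theorem.

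The relaxor phase thus exists although $h$ has no extended state at any energy. A uniform thermal renormalization of $\kappa$ only shifts the spectrum, so it cannot restore the criterion of [4]; site-dependent self-consistent renormalizations are not addressed here.

The physical reason is that two different comparisons are involved. Delocalization needs the coupling between nano-domains to overcome the mismatch of their levels. Freezing needs only that it overcome $T$, once anharmonicity has given each domain two stable states. Interacting localized clusters were contemplated in [6], and superconductivity built on localized orbitals [18] is a related phenomenon.

Frustration is essential to the result. If $J\ge0$, Griffiths' inequality gives $\langle u_iu_j\rangle^2\le M\langle u_iu_j\rangle$, which is incompatible with (3). Fine tuning is not essential, since the inversion symmetry behind (13) holds for every interaction of the form (1).

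Finally, the limits of the result should be stated. The glass is of Mattis type. Its two states have uniform order in the variables $\tau_D$, which depend on the local chemistry and are invisible in the averaged displacement correlations. The excess of $\chi_{FC}$ over $\chi_{ZFC}$ comes from the random net polarization of the frozen pattern, of order the square root of the volume. Nothing is claimed about replica symmetry breaking, dynamics, or concentrations between the three ranges. The displacements are scalar, the relaxor range lies at small $x$, and (2) was constructed for the proof. Whether the vector, dipolar interactions of real BZT give a glass of this kind, or one with many states, remains open.

---

[1] L. E. Cross, Ferroelectrics **76**, 241 (1987).

[2] T. Maiti, R. Guo and A. S. Bhalla, J. Am. Ceram. Soc. **91**, 1769 (2008).

[3] A. R. Akbarzadeh, S. Prosandeev, E. J. Walter, A. Al-Barakaty and L. Bellaiche, Phys. Rev. Lett. **108**, 257601 (2012).

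[4] D. Sherrington, Phys. Rev. Lett. **111**, 227601 (2013); arXiv:1306.4020.

[5] J. A. Hertz, L. Fleishman and P. W. Anderson, Phys. Rev. Lett. **43**, 942 (1979).

[6] D. Sherrington, *Relaxors, spin-, Stoner- and cluster-glasses*, arXiv:1412.0028.

[7] D. S. Dean and D. Lancaster, arXiv:cond-mat/9602070; Th. M. Nieuwenhuizen and C. N. A. van Duin, arXiv:cond-mat/9804143.

[8] For example, C. Wengel, C. L. Henley and A. Zippelius, arXiv:cond-mat/9509056.

[9] D. C. Mattis, Phys. Lett. A **56**, 421 (1976); J. M. Luttinger, Phys. Rev. Lett. **37**, 778 (1976).

[10] E. Marinari, J.-C. Mourrat and G. Parisi, arXiv:2612.39737, and references therein.

[11] Y. R. Pei, arXiv:2609.38220.

[12] See the discussion in Y. R. Pei, arXiv:2609.22301.

[13] Á. Timár, Proc. Amer. Math. Soc. **141**, 475 (2013). His lemma applies to any graph whose cycles are generated by triangles, as they are for maximum-norm adjacency in a cube.

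[14] J. E. Avron, G. Roepstorff and L. S. Schulman, J. Stat. Phys. **26**, 25 (1981).

[15] S. Sheffield, *Random Surfaces*, Astérisque **304** (2005). Antecedents are J. van den Berg, Commun. Math. Phys. **152**, 161 (1993), and R. G. Edwards and A. D. Sokal, Phys. Rev. D **38**, 2009 (1988).

[16] C. M. Fortuin, P. W. Kasteleyn and J. Ginibre, Commun. Math. Phys. **22**, 89 (1971); for continuous variables, C. J. Preston, *ibid.* **36**, 233 (1974).

[17] M. Aizenman and S. Molchanov, Commun. Math. Phys. **157**, 245 (1993); M. Aizenman and S. Warzel, *Random Operators* (AMS, 2015).

[18] M. Ma and P. A. Lee, Phys. Rev. B **32**, 5658 (1985); M. V. Feigel'man, L. B. Ioffe and M. Mézard, arXiv:1006.5767.
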